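\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\WWW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\de}{\hat d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Hyperbolic potentials and Buzzi's conjecture]{Hyperbolic potentials: the sharp threshold and a counterexample to Buzzi's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

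\begin{abstract}
Suppose that a shift space has positive entropy and that, along some sequence of lengths $n$, its words of length $n$ can be concatenated with $o(\log n)$ edits per word. We prove that all equilibrium states of H\"older potentials then have positive entropy. The rate is optimal, and the result covers almost specification as well as the conditions of Climenhaga--Cyr and of Pavlov. A pointwise variant settles the case of factors of $S$-gap shifts. We also disprove Buzzi's conjecture on piecewise monotonic maps: there is a topologically exact interval map with five branches of slope $2$ on which a smooth potential has an equilibrium state of zero entropy.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a continuous map of a compact metric space and $\ph$ a continuous real function, called a \emph{potential}. The \emph{pressure} $P(\ph)$ is the supremum of $h_\mu(f)+\int\ph\,d\mu$ over invariant probability measures, and the measures attaining it are the \emph{equilibrium states}. Put $M(\ph)=\sup_\mu\int\ph\,d\mu$. In the terminology of \cite{IRRL12}, $\ph$ is \emph{hyperbolic} if
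\begin{equation}\label{eqn:hyp}
P(\ph)>M(\ph).
\end{equation}
On a shift space this says exactly that no equilibrium state has zero entropy. It is a standard hypothesis in uniqueness theorems such as \cite{DKU90}.

For shifts with positive entropy, specification implies \eqref{eqn:hyp} for all H\"older potentials \cite[Theorem 6.1]{CFT}. Two weaker conditions are known to suffice. Climenhaga and Cyr \cite[Theorem 1.1]{CC} assume that each word of length $n$ can be moved into a fixed collection with specification by changing $g(n)$ symbols, where $\lim g(n)/\log n=0$. Pavlov \cite{Pav17} assumes specification with gaps $g(n)$, where $\liminf g(n)/\log n=0$.

For interval maps, Buzzi \cite{Buz04} proved \eqref{eqn:hyp} when the map is continuous, transitive and piecewise monotonic and the potential is H\"older in the natural coding. He conjectured that continuity is unnecessary, and \cite{CC} was written as a step towards this conjecture.

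We prove a sharp theorem that contains both of the symbolic results, and we show that the conjecture is false.

Let $X$ be a shift space with language $\LLL$, and let $\LLL_n$ be the set of words of length $n$ in $\LLL$. The \emph{edit distance} $\de(v,w)$ is the least number of insertions, deletions and substitutions of single symbols that turn $v$ into $w$. Define the \emph{gluing cost} of $X$ at length $n$ by
\begin{equation}\label{eqn:gX}
g_X(n)=\sup\Big\{\frac1k\,\de(w^1\cdots w^k,\LLL) : k\in\NN,\ w^1,\dots,w^k\in\LLL_n\Big\}.
\end{equation}
Our results hold for potentials with the Bowen property (see \S\ref{sec:thermo}), which include all H\"older potentials.

\begin{theorem}\label{thm:main}
Let $X$ be a shift space on a finite alphabet with positive topological entropy. For every potential $\ph$ with the Bowen property there is $K>0$ such that
\begin{equation}\label{eqn:gap}
P(\ph)\geq M(\ph)+\frac{\log n-K(g_X(n)+1)}{4n}\quad\text{for all }n\in\NN.
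\end{equation}
In particular, if $\liminf_{n\to\infty}g_X(n)/\log n=0$, then every such potential is hyperbolic.
\end{theorem}

Say that $\GGG\subset\LLL$ has \emph{specification} if there is $\tau\geq0$ such that any $v,w\in\GGG$ admit a word $u$ with $|u|\leq\tau$ and $vuw\in\GGG$.

\begin{corollary}\label{cor:examples}
Let $X$ have positive entropy, and let $g\colon\NN\to\NN$ be any function with $\liminf g(n)/\log n=0$. Each of the following implies that every H\"older potential on $X$ is hyperbolic.
\begin{enumerate}[label=\upshape{(\roman{*})}]
\item\label{approach} There is $\GGG\subset\LLL$ with specification such that $\de(w,\GGG)\leq g(|w|)$ for all sufficiently long $w\in\LLL$.
\item\label{almost} $X$ has almost specification \cite{PS07} with mistake function $g$: any $w^1,\dots,w^k\in\LLL$ can be concatenated in $\LLL$ after changing at most $g(|w^i|)$ symbols of each $w^i$.
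\item\label{gaps} For every $n$, any $w^1,\dots,w^k\in\LLL_n$ can be concatenated in $\LLL$ after inserting at most $g(n)$ symbols between consecutive words.
\item\label{two} The quantity $\delta(n)=\max\{\de(vw,\LLL): v,w\in\LLL,\ |v|,|w|\leq n\}$ is $o(\log n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case \ref{approach} we have $g_X(n)\leq g(n)+\tau$ for large $n$, and in cases \ref{almost} and \ref{gaps} we have $g_X\leq g$.

In case \ref{two}, truncating if necessary, we can merge two words of length at most $n$ into a word of $\LLL$ of length at most $2n$ with $2\delta(n)$ edits. Merge $k$ words of length $n$ in pairs, then merge the results in pairs, and so on. Round $i\geq0$ consists of at most $2^{-i}k$ mergers of words of length at most $2^in$. Hence $g_X(n)\leq2\sum_{i\geq0}2^{-i}\delta(2^in)=o(\log n)$.
\end{proof}

Case \ref{approach} contains the theorem of Climenhaga and Cyr, and case \ref{gaps} contains Pavlov's result on hyperbolicity. Pavlov's argument passes through uniqueness of the equilibrium state. That route is not available here, since almost specification with a bounded mistake function allows several measures of maximal entropy \cite{Pav16}.

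The condition on $g$ cannot be weakened at all. This is essentially \cite[Corollary 1.8]{CC}, and we give a short proof in \S\ref{sec:sharp}.

\begin{proposition}\label{prop:sharp}
If $\liminf g(n)/\log n>0$, then there is a shift space with positive entropy that satisfies \ref{approach} using substitutions only, has $g_X(n)\leq g(n)$ for large $n$, and carries a locally constant potential that is not hyperbolic.
\end{proposition}

\begin{remark}
It is asked in \cite[Remark 1.9]{CC} whether it suffices to have $\sum_n\gamma^{g(n)}=\infty$ for all $\gamma>0$. Every such $g$ satisfies $\liminf g(n)/\log n=0$, so the answer is yes.
\end{remark}

The bound on the number of edits can also be allowed to depend on the point. Call $D\colon\LLL\to[0,\infty]$ a \emph{cost function} if
\[
\de(w^1\cdots w^k,\LLL)\leq D(w^1)+\dots+D(w^k)\quad\text{for all }w^1,\dots,w^k\in\LLL.
\]
For example, $D(w)=\de(w,\GGG)+\tau$ is a cost function when $\GGG$ has specification.

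\begin{theorem}\label{thm:pointwise}
Let $X$ be a shift space on a finite alphabet with positive topological entropy. Suppose that it has a cost function $D$ such that
\begin{equation}\label{eqn:diverge}
\sum_{n=1}^\infty\gamma^{D(x_1\cdots x_n)}=\infty\quad\text{for all }x\in X\text{ and }\gamma\in(0,1).
\end{equation}
Then every potential with the Bowen property is hyperbolic.
\end{theorem}

\begin{proposition}\label{prop:factors}
The conditions $\liminf g_X(n)/\log n=0$ and \eqref{eqn:diverge} both pass to subshift factors.
\end{proposition}

\begin{proof}
Let the factor $\tilde X$ be given by a block code $\pi$ with window length $j+1$. Extend the code arbitrarily to all blocks, so that $\pi$ acts on all words, shortening them by $j$ symbols; words of length at most $j$ go to the empty word. Then $\de(\pi v,\pi w)\leq(j+1)\de(v,w)$, and $\pi(w^1\cdots w^k)$ is obtained from $\pi(w^1)\cdots\pi(w^k)$ by at most $jk$ insertions. Therefore $g_{\tilde X}(n)\leq j+(j+1)g_X(n+j)$, and
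\[
\tilde D(\tilde w)=j+(j+1)\min\{D(w):w\in\LLL,\ \pi w=\tilde w\}
\]
is a cost function for $\tilde X$. It satisfies \eqref{eqn:diverge} if $D$ does.
\end{proof}

Given $S\subset\NN\cup\{0\}$, the \emph{$S$-gap shift} is the shift whose words are the subwords of concatenations of the blocks $0^n1$ with $n\in S$. H\"older potentials on these shifts are hyperbolic \cite{CTY}. The next result answers the question about their factors raised in \cite[Question 1.13]{Cli18} and \cite[Remark 1.4]{CC}.

\begin{corollary}\label{cor:S-gap}
On a subshift factor of an $S$-gap shift with positive entropy, every H\"older potential is hyperbolic. It has a unique equilibrium state, which satisfies the central limit theorem and has exponential decay of correlations up to a period, for H\"older observables.
\end{corollary}

\begin{proof}
On the $S$-gap shift, let $\GGG$ be the set of concatenations of the blocks and let $D=\de(\cdot,\GGG)$. If $x$ begins with $0^j1$ and contains infinitely many $1$s, then $D\leq j+1$ on each prefix ending in $1$. If $x=w0^\infty$, then $S$ is infinite and $D(w0^n)\leq|w|+1$ for all $n\in S$. So \eqref{eqn:diverge} holds, and Proposition \ref{prop:factors} and Theorem \ref{thm:pointwise} give hyperbolicity.

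By \cite[\S1.7]{Cli18}, the factor has lists $\CCC$ of obstructions to specification with arbitrarily small entropy $h(\CCC)$. By \cite[Theorem 1.4]{Cli18}, the remaining conclusions hold once such a list has pressure less than $P(\ph)$. Its pressure is at most $h(\CCC)+M(\ph)$, so hyperbolicity suffices.
\end{proof}

\begin{remark}
Theorem \ref{thm:pointwise} also covers the local specification condition of Hofbauer and Keller \cite{HK82}, in the form given in \cite[Remark 1.5]{CC}. Let $D(w)$ be the least $k$ such that $w$ can be joined to every word of $\LLL$ by a word of length at most $k$. Gluing from right to left shows that $D$ is a cost function, and their condition makes $D$ bounded on infinitely many prefixes of each point.
\end{remark}

We now turn to Buzzi's conjecture. Minimal interval exchanges show that one has to assume positive entropy. The following example has positive entropy and is even uniformly expanding and topologically exact.

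\begin{theorem}\label{thm:buzzi}
There are a map $T\colon[0,1)\to[0,1)$ with five branches, each affine of slope $2$, a function $\psi\in C^\infty([0,1])$, and a number $t_0\in(0,\infty)$ with the following properties.
\begin{enumerate}[label=\upshape{(\roman{*})}]
\item\label{exact} $T$ has topological entropy $\log2$, and every nondegenerate interval is mapped onto $[0,1)$ by some iterate of $T$.
\item\label{holder} In the natural coding, $\psi$ is H\"older and is cohomologous to a function of the first symbol.
\item\label{iff} For $t\geq0$, the potential $t\psi$ is hyperbolic if and only if $t<t_0$.
\item\label{frozen} For all $t>t_0$, the only equilibrium state of $t\psi$ is a fixed non-atomic measure $\nu$ of zero entropy.
\item\label{critical} The potential $t_0\psi$ has both $\nu$ and a measure of positive entropy as equilibrium states.
\end{enumerate}
Statements \ref{iff}--\ref{critical} hold both for $T$ and for its coding space.
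\end{theorem}

\begin{remark}
The construction uses an orbit of an interval exchange along which the ergodic sums of a mean-zero step function tend to $-\infty$ like a power of $n$. Such orbits are the source of the wandering intervals of affine interval exchanges found by Camelier and Gutierrez \cite{CG97}; see also \cite{BHM10,MMY10}. We blow up this orbit as Pires does in his work on piecewise contractions \cite{Pir18}, and add one full branch. The pressure is then found by a renewal argument of the kind used in \cite{Hof77} and \cite[\S4]{CC}.

Our map is not of the form $x\mapsto\alpha+\beta x\pmod1$, and we do not settle the conjecture for that special family.
\end{remark}

\section{Background definitions}

\subsection{Shift spaces}

Let $A$ be a finite alphabet and $A^*$ the set of finite words over it, including the empty word. A \emph{shift space} is a closed set $X\subset A^\NN$ with $\sigma X\subset X$, where $\sigma$ is the left shift and the distance between two sequences is $2^{-n}$ if they first differ in position $n$.\footnote{The proofs in \S\S\ref{sec:main}--\ref{sec:pointwise} apply without change to two-sided shifts.} Its \emph{language} $\LLL$ consists of the words that occur in its points, and $[w]$ is the set of points of $X$ beginning with $w$. For a word or sequence $w$ and an interval $I$ of positions, $w_I$ is the corresponding subword.

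The shift $X'=\bigcap_{k\geq0}\sigma^kX$ carries every invariant measure, so it has the same entropy $h$ as $X$. By submultiplicativity its language $\LLL'$ satisfies
\begin{equation}\label{eqn:count}
\#\LLL'_\ell\geq e^{h\ell}\quad\text{for all }\ell.
\end{equation}
Words of $\LLL$ can be extended indefinitely to the right, and words of $\LLL'$ can also be extended indefinitely to the left.

\subsection{Thermodynamic formalism}\label{sec:thermo}

Write $S_n\ph=\sum_{k=0}^{n-1}\ph\circ\sigma^k$, and put
\[
\Phi(w)=\sup_{[w]}S_{|w|}\ph,\qquad\Lambda_n=\sum_{w\in\LLL_n}e^{\Phi(w)}.
\]
By the variational principle \cite[Theorem 9.10]{Wal82}, $P(\ph)=\lim\frac1n\log\Lambda_n$.

The potential has the \emph{Bowen property} if there is $V\geq0$ such that, for every $w\in\LLL$, the function $S_{|w|}\ph$ varies by at most $V$ on $[w]$. In that case
\begin{equation}\label{eqn:super}
\Phi(v^1\cdots v^k)\geq\sum_{i=1}^k\Phi(v^i)-kV\quad\text{whenever }v^1\cdots v^k\in\LLL.
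\end{equation}

The following lemma is due to Peres \cite{Per88}.

\begin{lemma}\label{lem:peres}
If $M(\ph)=0$, then there is $x\in X'$ with $S_n\ph(x)\geq0$ for all $n$.
\end{lemma}

\begin{proof}
If not, compactness gives $N\in\NN$ and $\eps>0$ such that each $x\in X'$ has $S_n\ph(x)\leq-\eps$ for some $n\leq N$. Cutting orbits into such segments gives $S_m\ph\leq-\eps m/N+O(1)$ on $X'$. Integrating, we get $M(\ph)\leq-\eps/N$, a contradiction.
\end{proof}

\subsection{Edit distance and counting estimates}

The edit distance was used in this context in \cite{CTY}. It is a metric on $A^*$, it bounds the difference of the lengths, and it is subadditive under concatenation. Conversely, an optimal sequence of edits can be divided among the pieces of a concatenation:
\begin{equation}\label{eqn:split}
\de(v,w^1\cdots w^k)\leq r\ \Longrightarrow\ v=v^1\cdots v^k\text{ with }\sum_i\de(v^i,w^i)\leq r.
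\end{equation}

\begin{lemma}\label{lem:window}
Suppose that $v,v'$ are prefixes of the same word, and that $\de(v,w)\leq r$ and $\de(v',w')\leq r$. Then $\de(w_I,w'_I)\leq6r$ for every interval $I\subset[1,\min(|w|,|w'|)]$.
\end{lemma}

\begin{proof}
By \eqref{eqn:split}, each of $w_I$ and $w'_I$ is within distance $r$ of a subword of the common word whose endpoints are within $r$ of those of $I$. These two subwords are within distance $4r$ of each other.
\end{proof}

\begin{lemma}\label{lem:ball}
For every $\eta>0$ there is $\kappa\in(0,1)$ such that every $w\in A^\ell$ satisfies $\#\{v\in A^*:\de(v,w)\leq\kappa\ell\}\leq e^{\eta\ell}$.
\end{lemma}

\begin{proof}
Each such $v$ is produced from $w$, reading from left to right, by at most $2\ell$ instructions. All but at most $\kappa\ell$ of them copy a symbol, and each of the others is one of $q=2\#A+1$ possible edits. So the number of words is at most
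\[
\sum_{i\leq\kappa\ell}\binom{2\ell}{i}q^i\leq\big(\kappa^{-\kappa}(1+q\kappa)^2\big)^\ell,
\]
and $\kappa^{-\kappa}(1+q\kappa)^2\to1$ as $\kappa\to0$.
\end{proof}

\begin{lemma}\label{lem:lip}
If $\ph$ has the Bowen property and $C_0=2V+2\|\ph\|_\infty$, then $|\Phi(v)-\Phi(w)|\leq C_0\,\de(v,w)$ for all $v,w\in\LLL$.
\end{lemma}

\begin{proof}
If $r=\de(v,w)\geq1$, write $v=p^0a^1p^1\cdots a^rp^r$ and $w=p^0b^1p^1\cdots b^rp^r$ with $|a^i|,|b^i|\leq1$. Compare the ergodic sums of a point in $[v]$ and a point in $[w]$. Each $p^i$ contributes at most $V$ to the difference, and each pair $a^i,b^i$ contributes at most $2\|\ph\|_\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

As in \cite[\S6]{CFT} and \cite{CC}, we create entropy by placing markers along an orbit with large ergodic sums. Here the markers are long compared with the number of edits, so they survive the gluing, and it is enough to work at a single length $n$.

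\subsection{Preliminaries for the proof}\label{sec:prelim}

Let $X$ have entropy $h>0$ and let $\ph$ have the Bowen property. After subtracting a constant we have $M(\ph)=0$, and so $P(\ph)\geq0$. Fix a point $x\in X'$ given by Lemma \ref{lem:peres}; then $\Phi\geq0$ on every prefix of $x$.

Fix $\kappa$ as in Lemma \ref{lem:ball} with $\eta=h/4$. For every $\ell\geq1$, every $\SSS\subset A^\ell$ and every $w\in A^\ell$, we then have
\begin{equation}\label{eqn:marker}
\#\SSS\geq e^{h\ell/2}\ \Longrightarrow\ \de(s,w)>\kappa\ell\text{ for some }s\in\SSS.
\end{equation}

The next estimate is the core of both Theorem \ref{thm:main} and Theorem \ref{thm:pointwise}. The words in $\WWW$ are not required to lie in $\LLL$.

\begin{proposition}\label{prop:key}
There is $C>0$ with the following property. Let $r,\ell\geq1$, and let $\WWW\subset A^*$ consist of $N\geq1$ words of length at most $n$ such that
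\begin{enumerate}[label=\textup{(\alph{*})}]
\item\label{near} each $w\in\WWW$ is within distance $\ell$ of a prefix of $x$;
\item\label{glue} $\de(w^1\cdots w^k,\LLL)\leq kr$ for all $k$ and all $w^1,\dots,w^k\in\WWW$;
\item\label{sep} for any distinct $w,w'\in\WWW$ there is an interval $I\subset[1,\min(|w|,|w'|)]$ with $\de(w_I,w'_I)>12r$.
\end{enumerate}
Then $2(n+r)P(\ph)\geq\log N-C(r+\ell)$.
\end{proposition}

\begin{proof}
For each $\mathbf w=(w^1,\dots,w^k)\in\WWW^k$, use \ref{glue} and \eqref{eqn:split} to choose
\[
z(\mathbf w)=v^1\cdots v^k\in\LLL\quad\text{with}\quad\sum_i\de(v^i,w^i)\leq kr.
\]
Then $|z(\mathbf w)|\leq k(n+r)$. By \ref{near} and Lemma \ref{lem:lip} we have $\Phi(v^i)\geq-C_0(\de(v^i,w^i)+\ell)$, so \eqref{eqn:super} gives
\begin{equation}\label{eqn:weight}
\Phi(z(\mathbf w))\geq-k\big(C_0(r+\ell)+V\big).
\end{equation}

Next we bound the multiplicity of $\mathbf w\mapsto z(\mathbf w)$. Call an index $i$ \emph{bad} if $\de(v^i,w^i)>2r$; at most $k/2$ indices are bad. We claim that $\mathbf w$ is determined by the word $z(\mathbf w)$, the integers $\eps_i=|v^i|-|w^i|$, the set of bad indices, and the words $w^i$ at the bad indices.

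Indeed, suppose that $\mathbf w$ and $\tilde{\mathbf w}$ have the same data and that $w^j=\tilde w^j$ for all $j<i$. Then $|v^j|=|\tilde v^j|$ for $j<i$, so $v^i$ and $\tilde v^i$ are prefixes of the same suffix of $z(\mathbf w)$. If $i$ is bad, then $w^i=\tilde w^i$ by assumption. Otherwise the same conclusion follows from \ref{sep} and Lemma \ref{lem:window}, applied with $2r$. This proves the claim.

Since $\sum|\eps_i|\leq kr$, the number of choices of $(\eps_i)$ is at most
\[
2^{kr}\Big(\sum_{\eps\in\ZZ}2^{-|\eps|}\Big)^k=2^{kr}3^k.
\]
There are at most $2^kN^{k/2}$ choices of the bad indices and their words. So the multiplicity is at most $(6\cdot2^r\sqrt N)^k$, and \eqref{eqn:weight} gives
\[
\sum_{m\leq k(n+r)}\Lambda_m\geq\bigg(\frac{\sqrt N}{6\cdot2^r}\,e^{-C_0(r+\ell)-V}\bigg)^k.
\]
As $P(\ph)\geq0$, the left-hand side is at most $e^{k(n+r)P(\ph)+o(k)}$. Take logarithms, divide by $k$, and let $k\to\infty$.
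\end{proof}

\subsection{Construction of marked words}

Fix $n\in\NN$ and put
\[
g=g_X(n)+1,\qquad r=9g,\qquad\ell=\lceil12r/\kappa\rceil.
\]
Then $r\leq\ell\leq K_1g$, where $K_1$ depends only on $\kappa$. If $n<4\ell$, then $\log n\leq4K_1g$ and \eqref{eqn:gap} holds for any $K\geq4K_1$. So assume that $n\geq4\ell$.

Let $N=\lfloor n/\ell\rfloor-1\geq n/(2\ell)$, and let $I_j=(j\ell,(j+1)\ell]$ for $1\leq j\leq N$. By \eqref{eqn:count} and \eqref{eqn:marker}, there are $s^j\in\LLL'_\ell$ with $\de(s^j,x_{I_j})>\kappa\ell\geq12r$. Define
\[
w^j=x_{[1,j\ell]}\,s^j\,x_{((j+1)\ell,n]},\qquad\WWW=\{w^1,\dots,w^N\}.
\]
Each $w^j$ is within distance $\ell$ of $x_{[1,n]}$, which gives \ref{near}. If $i\neq j$, then $w^j$ reads $s^j$ on $I_j$ while $w^i$ reads $x_{I_j}$, which gives \ref{sep}.

To check \ref{glue}, we first show that
\begin{equation}\label{eqn:splice}
\de(yz,\LLL)\leq2g\quad\text{whenever }y\in\LLL',\ z\in\LLL,\ |y|,|z|\leq n.
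\end{equation}
Extend $y$ to the left and $z$ to the right, obtaining $y'y,zz'\in\LLL_n$. By \eqref{eqn:gX}, some word of $\LLL$ is within distance $2g$ of $y'yzz'$. By \eqref{eqn:split}, one of its subwords is within distance $2g$ of $yz$, as required.

Applying \eqref{eqn:splice} gives $q\in\LLL$ within distance $2g$ of $s^jx_{((j+1)\ell,n]}$. Since $|q|\leq n-\ell+2g\leq n$, we can apply it again to $x_{[1,j\ell]}$ and $q$. This yields a word of $\LLL$ within distance $4g$ of $w^j$. Truncating it or extending it to the right, we obtain a word of $\LLL_n$ within distance $8g$ of $w^j$. Now \eqref{eqn:gX} gives \ref{glue} with $r=9g$.

Since $r\leq n$, Proposition \ref{prop:key} shows that
\[
4nP(\ph)\geq\log n-\log(2\ell)-C(r+\ell)\geq\log n-(2+2C)K_1g.
\]
This proves \eqref{eqn:gap}, and with it Theorem \ref{thm:main}.

\subsection{Sharpness}\label{sec:sharp}

We prove Proposition \ref{prop:sharp}. Choose $c>0$ so that $f(n)=\lceil c\log(n+1)\rceil$ is at most $g(n)$ for large $n$. Let $\GGG$ be the set of finite concatenations of words from
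\[
G=\{1\}\cup\{0^m1^{f(m)}:m\geq1\},
\]
and let $X$ be the shift whose language consists of the subwords of elements of $\GGG$. Then $\GGG$ has specification with $\tau=0$, and $X$ has positive entropy.

Since $f$ is nondecreasing, every suffix of a word in $G$ lies in $\GGG$. So every word of $\LLL$ is an element of $\GGG$ followed by a word $0^a1^b$. For large $n$, it follows that replacing the last $f(n)$ symbols of a word in $\LLL_n$ by $1$s gives a word in $\GGG$. In particular $g_X(n)\leq f(n)$.

Let $\ph=-t\one_{[1]}$, with $t$ so large that
\[
F=\sum_{w\in G}e^{\Phi(w)}\leq e^{-t}+\sum_{m\geq1}(m+1)^{-ct}<1.
\]
The same decomposition gives $\Lambda_n\leq(n+1)^2/(1-F)$, so $P(\ph)\leq0$. The point mass at $0^\infty$ shows that $M(\ph)=0$. Thus $\ph$ is not hyperbolic.

\section{Proof of Theorem \ref{thm:pointwise}}\label{sec:pointwise}

We keep the notation of \S\ref{sec:prelim}, and suppose for a contradiction that $P(\ph)=0$.

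\subsection{Markers with small cost}

Put $\eps=\kappa/24$ and $\BBB_m=\{w\in\LLL_m:D(w)\leq\eps m\}$. We claim that $\#\BBB_m\geq e^{hm/2}$ for some $m\geq1$. Suppose not, and let $\mu$ be an ergodic measure of entropy $h$. Then
\[
\sum_m\mu\big\{y:y_{[1,m]}\in\BBB_m\text{ and }\mu[y_{[1,m]}]\leq e^{-3hm/4}\big\}\leq\sum_me^{-hm/4}<\infty.
\]
By the Borel--Cantelli lemma and the Shannon--McMillan--Breiman theorem, $\mu$-almost every $y$ has $D(y_{[1,m]})>\eps m$ for all large $m$. This contradicts \eqref{eqn:diverge} and proves the claim. Fix such an $m$.

\subsection{Completion of the proof}

Given $q\in\NN$, let $Q_q=\{n:D(x_{[1,n]})\leq q\}$. Let $\ell$ be the least multiple of $m$ with $\eps\ell\geq q$, and put $r=2\eps\ell=\kappa\ell/12$. Let $\SSS$ be the set of concatenations of $\ell/m$ words from $\BBB_m$, so that $\#\SSS\geq e^{h\ell/2}$. By \eqref{eqn:marker}, for every $n$ there is $s^n\in\SSS$ with $\de(s^n,x_{(n,n+\ell]})>12r$.

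Take any nonempty finite set $Q\subset Q_q$ whose elements are congruent modulo $\ell$, and let
\[
\WWW=\{x_{[1,n]}s^n:n\in Q\}.
\]
Condition \ref{near} of Proposition \ref{prop:key} is clear. Each word of $\WWW$ is a concatenation of words of $\LLL$ with total cost at most $q+\eps\ell\leq r$, which gives \ref{glue}. If $n<n'$ lie in $Q$, then $n+\ell\leq n'$, so \ref{sep} holds with $I=(n,n+\ell]$.

Since $P(\ph)=0$, the proposition gives $\#Q\leq e^{2C\ell}$. Hence $\#Q_q\leq\ell e^{2C\ell}\leq e^{K_2q}$, with $K_2$ independent of $q$. For $\gamma<e^{-K_2}$ we conclude that
\[
\sum_n\gamma^{D(x_{[1,n]})}\leq\sum_{q\geq1}\gamma^{q-1}\#Q_q<\infty.
\]
This contradicts \eqref{eqn:diverge} and proves Theorem \ref{thm:pointwise}.

\section{Proof of Theorem \ref{thm:buzzi}}

\subsection{A substitution with drifting sums}

Consider the substitution
\[
\zeta(1)=1424,\qquad\zeta(2)=142424,\qquad\zeta(3)=14334,\qquad\zeta(4)=1434.
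\]
It is primitive, since each $\zeta^2(i)$ contains all four letters. Let $u=u_1u_2\cdots$ be its fixed point beginning with $1$.

The polynomial $\theta^4-7\theta^3+13\theta^2-7\theta+1$ takes the value $1$ at $1$ and $-1$ at $2$. Fix a root $\theta\in(1,2)$, and give the letters the weights
\[
\xi_1=\theta^2-4\theta+2,\qquad\xi_2=\theta(\theta-1)(\theta-4),\qquad\xi_3=\theta,\qquad\xi_4=\theta-1.
\]
Let $\xi(w)$ be the sum of the weights of the letters of $w$. Direct computation gives $\xi(\zeta(i))=\theta\xi_i$ for each $i$; the equation for $\theta$ is used when $i=2$. Moreover,
\begin{equation}\label{eqn:signs}
\begin{gathered}
\xi_3,\xi_4>0,\qquad\xi_1+\xi_4=(\theta-1)(\theta-2)-1<-1,\\
\xi_2+\xi_4=(\theta-1)(\theta^2-4\theta+1)<0.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:drift}
Put $\Gamma_n=\xi(u_1\cdots u_n)$ and $\rho=\log\theta/\log6>0$. Then $\Gamma_n\leq-n^\rho/2$ for all $n\geq0$. On the other hand, $|\xi(w)|=o(|w|)$ uniformly over subwords $w$ of $u$.
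\end{lemma}

\begin{proof}
By \eqref{eqn:signs}, every nonempty prefix of $\zeta(1)$ or $\zeta(2)$ has weight less than $-1$. In $\zeta(3)$ and $\zeta(4)$, the first letter has negative weight and all later letters have positive weight. So for each $i$, every prefix of $\zeta(i)$ has weight at most $\theta\max(0,\xi_i)$. Since $u=\zeta(u)$, it follows that
\[
\Gamma_n\leq\theta\max(\Gamma_m,\Gamma_{m+1})\quad\text{whenever }|\zeta(u_{[1,m]})|\leq n\leq|\zeta(u_{[1,m+1]})|.
\]
Put $L_k=|\zeta^k(1)|$. We have $\Gamma_n\leq-1$ for $L_0\leq n\leq L_1$, so by induction $\Gamma_n\leq-\theta^k$ for $L_k\leq n\leq L_{k+1}$. For these $n$ we have $n\leq6^{k+1}$, and hence $\theta^k\geq n^\rho/2$. This proves the first claim.

For each $k$, the sequence $u$ is a concatenation of blocks $\zeta^k(i)$, which have length between $4^k$ and $6^k$ and weight $\theta^k\xi_i$. Hence $|\xi(w)|\leq(2^{-k}|w|+2\cdot6^k)\max_i|\xi_i|$, which proves the second claim.
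\end{proof}

In particular $u$ is not periodic, because $\Gamma_n\to-\infty$ and $\Gamma_n/n\to0$.

\subsection{The interval exchange}

Let $B_{ij}$ be the number of occurrences of $j$ in $\zeta(i)$. Let $\lambda$ be the positive left eigenvector of $B$ with $\sum\lambda_i=1$, and let $\Theta$ be its eigenvalue. Divide $[0,1)$ into consecutive intervals $I_1,\dots,I_4$ of lengths $\lambda_1,\dots,\lambda_4$. All intervals in this section are closed on the left and open on the right. Let $E$ be the bijection of $[0,1)$ that translates these four intervals so as to reverse their order. This self-similar exchange also appears in \cite{SU05}.

\begin{lemma}\label{lem:iet}
We have $E^n(0)\in I_{u_{n+1}}$ for all $n\geq0$.
\end{lemma}

\begin{proof}
Take pieces $a_0,\dots,a_3$ of length $\lambda_1/\Theta$, pieces $b_0,\dots,b_5$ of length $\lambda_2/\Theta$, pieces $c_0,\dots,c_4$ of length $\lambda_3/\Theta$, and pieces $d_0,\dots,d_3$ of length $\lambda_4/\Theta$. Since $\lambda B=\Theta\lambda$, they tile the four intervals as follows:
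\[
\underbrace{a_0\,b_0\,c_0\,d_0}_{I_1}\ \underbrace{b_4\,a_2\,b_2}_{I_2}\ \underbrace{c_2\,d_2\,c_3}_{I_3}\ \underbrace{d_3\,c_4\,b_5\,a_3\,b_3\,a_1\,b_1\,c_1\,d_1}_{I_4}.
\]
The intervals containing $a_0,a_1,a_2,a_3$ spell $\zeta(1)$. Likewise the $b$, $c$ and $d$ pieces spell $\zeta(2)$, $\zeta(3)$ and $\zeta(4)$. The images of the pieces under $E$ appear in the order
\[
d_3\,c_4\,b_5\,a_3\qquad b_3\,a_1\,b_1\,c_1\,d_1\,c_2\,d_2\,c_3\,b_4\,a_2\,b_2\,a_0\,b_0\,c_0\,d_0.
\]
The first four fill $I_1=[0,1/\Theta)$ and form a scaled copy of the images $E(I_4),\dots,E(I_1)$. Raising the other subscripts by one gives the tiling of $I_2\cup I_3\cup I_4$, so $E$ maps each of those pieces to the piece with the next subscript.

Thus for $y\in I_i$, the point $y/\Theta$ follows the itinerary $\zeta(i)$ and then arrives at $E(y)/\Theta$. Taking $y=0$ and iterating, we see that the itinerary of $0$ is fixed by $\zeta$. It begins with $1$, so it equals $u$.
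\end{proof}

We record two consequences. The points $y_n=E^n(0)$ are distinct, since $E$ is a bijection and $u$ is not periodic. Also, $u$ has at most $3n+1$ subwords of length $n$, since the three discontinuities of $E$ and their preimages cut $[0,1)$ into at most this many intervals on which the first $n$ symbols of the itinerary are constant.

\subsection{Construction of the map}

Consider the probability measure
\[
\omega=\sum_{n\geq0}2^{-n-1}\delta_{y_n},\qquad\text{which satisfies}\qquad\omega=\tfrac12\delta_0+\tfrac12E_*\omega.
\]
Put $p_i=\omega(I_1\cup\dots\cup I_i)$, so that $0=p_0<p_1<\dots<p_4=1$. Define
\[
Z_0=\big[0,\tfrac12\big),\qquad Z_i=\big[1-\tfrac12p_i,\,1-\tfrac12p_{i-1}\big)\quad(1\leq i\leq4).
\]
These intervals partition $[0,1)$ in the order $Z_0,Z_4,Z_3,Z_2,Z_1$. Let $T$ be the map that is affine with slope $2$ on each of them and satisfies
\[
T(Z_0)=[0,1),\qquad T(Z_i)=[p_{i-1},p_i)\quad(1\leq i\leq4).
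\]
The intervals $J_n=\big[\omega([0,y_n)),\,\omega([0,y_n])\big)$ are disjoint and have lengths $2^{-n-1}$, so their union has full Lebesgue measure. Note that $J_0=Z_0$.

\begin{lemma}\label{lem:gaps}
For every $n\geq0$ we have $J_{n+1}\subset Z_{u_{n+1}}$ and $T(J_{n+1})=J_n$.
\end{lemma}

\begin{proof}
Let $i=u_{n+1}$. Then $y_n\in I_i$, so $J_n\subset[p_{i-1},p_i)$. The set $E^{-1}[0,y_{n+1})$ consists of the intervals $I_j$ with $j>i$ together with $I_i\cap[0,y_n)$. Since $y_{n+1}\neq0$, the equation for $\omega$ gives
\begin{align*}
\omega([0,y_{n+1}))&=\tfrac12+\tfrac12(1-p_i)+\tfrac12\big(\omega([0,y_n))-p_{i-1}\big)\\
&=\big(1-\tfrac12p_i\big)+\tfrac12\big(\omega([0,y_n))-p_{i-1}\big).
\end{align*}
So the inverse of $T|_{Z_i}$ takes the left endpoint of $J_n$ to that of $J_{n+1}$. It also halves lengths, and the lemma follows.
\end{proof}

Therefore $T^{n+1}$ maps $J_n$ affinely onto $[0,1)$, along the itinerary
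\[
v^n=u_nu_{n-1}\cdots u_10\qquad(v^0=0).
\]
For each $k$, it follows that the points whose itineraries begin with a given word $v^{n_1}\cdots v^{n_k}$ form an interval of length at most $2^{-k}$ that some iterate of $T$ maps onto $[0,1)$. These intervals cover a set of full measure. Any nondegenerate interval contains one of them when $k$ is large, which proves the exactness in \ref{exact}.

Let $X$ be the coding space of $T$, that is, the closure of the set of itineraries, and let $\LLL$ be its language. The points with a given finite itinerary form a set that is either empty or an interval of positive length. So $\LLL$ consists exactly of the prefixes of concatenations of the words $v^n$. Cutting after each $0$ gives a bijection between $\LLL$ and the set of expressions
\begin{equation}\label{eqn:parse}
v^{n_1}\cdots v^{n_k}w,\qquad k\geq0,\quad n_1,\dots,n_k\geq0,\quad w\in\mathcal R,
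\end{equation}
where $\mathcal R$ is the set of reversals of subwords of $u$, including the empty word.

Let $Y\subset X$ be the set of sequences containing no $0$. Its words are those of $\mathcal R$, so it is the subshift of the primitive substitution obtained by reversing each $\zeta(i)$. Subshifts of primitive substitutions are minimal and uniquely ergodic \cite[Chapter 5]{Que10}. Let $\nu$ be the invariant measure on $Y$. It is non-atomic because $u$ is not periodic, and it has zero entropy because $\#\mathcal R_n\leq3n+1$.

\subsection{Pressure and equilibrium states}\label{sec:pressure}

Put $\xi_0=-1$, and define $\ph$ on $X$ by $\ph(x)=\xi_{x_1}$. Lemma \ref{lem:drift} gives $\int\ph\,d\nu=0$, so $P(t\ph)\geq0$ for all $t$. For $t,s\geq0$ let
\[
F(t,s)=\sum_{n\geq0}e^{t\xi(v^n)-s|v^n|}=\sum_{n\geq0}e^{t(\Gamma_n-1)-s(n+1)}.
\]
By \eqref{eqn:parse},
\begin{equation}\label{eqn:renewal}
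\sum_{w\in\LLL}e^{t\xi(w)-s|w|}=\Big(\sum_{k\geq0}F(t,s)^k\Big)\Big(\sum_{w\in\mathcal R}e^{t\xi(w)-s|w|}\Big).
\end{equation}
The left-hand side converges for $s>P(t\ph)$ and diverges for $s<P(t\ph)$. The last factor is finite for every $s>0$, by Lemma \ref{lem:drift} and the bound $\#\mathcal R_n\leq3n+1$. So for $s>0$ the series converges exactly when $F(t,s)<1$.

Since $F(0,s)=1/(e^s-1)$, the entropy is $\log2$, which completes \ref{exact}. Letting $s\to0$, we also obtain
\begin{equation}\label{eqn:criterion}
P(t\ph)=0\quad\Longleftrightarrow\quad F(t,0)\leq1.
\end{equation}
By Lemma \ref{lem:drift}, the function $F(t,0)$ is finite, continuous and strictly decreasing for $t>0$. It tends to $\infty$ as $t\to0$ and to $0$ as $t\to\infty$. Define $t_0$ by $F(t_0,0)=1$. Then $P(t\ph)>0$ for $0\leq t<t_0$, and $P(t\ph)=0$ for $t\geq t_0$.

The latter fact, together with $\int\ph\,d\nu=0$, shows that $M(\ph)=0$ and that $\nu$ is an equilibrium state for $t\ph$ whenever $t\geq t_0$. This proves \ref{iff} for $\ph$ on $X$.

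Now let $t>t_0$, and choose $\eps>0$ with $e^\eps F(t,0)\leq1$. Adding $\eps\one_{[0]}$ to $t\ph$ multiplies $F$ by $e^\eps$ and leaves the last factor of \eqref{eqn:renewal} unchanged. Hence $P(t\ph+\eps\one_{[0]})=0$. If $\mu$ is an equilibrium state for $t\ph$, then
\[
\eps\mu[0]=h_\mu(\sigma)+\int(t\ph+\eps\one_{[0]})\,d\mu\leq0.
\]
So $\mu$ is carried by $Y$, and $\mu=\nu$. This proves \ref{frozen} for $\ph$ on $X$.

At $t=t_0$, the numbers $q_n=e^{t_0(\Gamma_n-1)}$ sum to $1$, and $R=\sum(n+1)q_n$ is finite by Lemma \ref{lem:drift}. Concatenate the words $v^n$ independently with probabilities $q_n$, and let $\mu$ be the associated stationary measure, which is ergodic. The words can be recovered from the positions of the zeros, so the formulas of Abramov and Kac give
\[
h_\mu(\sigma)=-\frac1R\sum_nq_n\log q_n>0,\qquad\int t_0\ph\,d\mu=\frac1R\sum_nq_n\log q_n.
\]
These add up to $0=P(t_0\ph)$, which proves \ref{critical} for $\ph$ on $X$.

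\subsection{A smooth potential on the interval}

Regard $\ph$ as the step function equal to $\xi_i$ on $Z_i$. Choose $H\in C^\infty([0,1])$ that is constant near each $p_i$ and satisfies
\begin{align*}
\xi_0-H(p_4)&=\xi_4-H(p_3),&\xi_4-H(p_4)&=\xi_3-H(p_2),\\
\xi_3-H(p_3)&=\xi_2-H(p_1),&\xi_2-H(p_2)&=\xi_1-H(p_0).
\end{align*}
This is possible because, after setting $H(p_4)=0$, the equations determine $H(p_3)$, $H(p_2)$, $H(p_1)$ and $H(p_0)$ in turn. They say that the one-sided limits of $\ph-H\circ T$ agree at the four discontinuities of $T$, so this function is constant near each of them. Therefore
\[
\psi=\ph+H-H\circ T
\]
extends to a $C^\infty$ function on $[0,1]$.

Points sharing an itinerary of length $n$ are within $2^{-n}$ of each other, so the natural projection $\pi\colon X\to[0,1]$ is Lipschitz. The identity $\psi\circ\pi=\ph+H\circ\pi-H\circ\pi\circ\sigma$ holds on itineraries, and by continuity on all of $X$. This proves \ref{holder}, and shows that the conclusions of \S\ref{sec:pressure} hold for $\psi\circ\pi$.

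It remains to pass from $X$ to $T$. The itinerary map is injective and intertwines $T$ with $\sigma$. If a point of $X$ is not an itinerary, then the nested intervals defined by its prefixes eventually share their right endpoint, so the point is determined by a finite prefix. There are only countably many such points. Thus the invariant measures of $T$ are identified with a set of invariant measures on $X$ that includes all the non-atomic ones. In particular it includes $\nu$ and every ergodic measure of positive entropy. So $P(t\psi)$ and $M(t\psi)$ are the same for $T$ as for $X$ when $t\geq0$, and \ref{iff}--\ref{critical} hold for $T$. This completes the proof of Theorem \ref{thm:buzzi}.

\end{document}
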